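\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mom}{\langle\langle |X|^{m}\rangle\rangle_{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Short proofs of the Kiselev--Last theorems]
{Growth of solutions, spectral measures, and transport: short proofs of
the Kiselev--Last theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ be a Dirichlet Schr\"odinger operator on
$\Omega\subset\R^d$. Kiselev and Last proved that a solution of $Hu=Eu$
with $\liminf_{R\to\infty}R^{-\alpha}\|u\|^2_{L^2(B_R\cap\Omega)}<\infty$
forces spectral measures to have positive upper $\alpha$-derivative at
$E$. We obtain this theorem by testing the equation against a single
function, a cutoff of the resolvent. No estimate on $\nabla u$, no surface
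integral, and no smoothness of $\partial\Omega$ is needed. We also derive
their lower bound on quantum transport from the Cauchy--Schwarz
inequality, without the Strichartz estimate and without decomposing the
initial state.
\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper we give short proofs of the two main theorems of Kiselev and
Last \cite{KL}. The first says that one slowly growing solution of the
Schr\"odinger equation forces spectral measures to concentrate near the
corresponding energy.

Let $\Omega\subset\R^d$ be open, and let $V$ be real, bounded from below,
and in $L^\infty_{\rm loc}$. As in \cite{KL}, ``loc'' refers to the sets
$\Omega\cap B_R$, where $B_R=\{|x|<R\}$. We write $\|\cdot\|$ and
$\|\cdot\|_{B_R}$ for the $L^2$ norms on $\Omega$ and on $\Omega\cap B_R$.
The Dirichlet operator $H=-\Delta+V$ is defined by closing its quadratic
form on $C_c^\infty(\Omega)$. Thus every $f$ in its domain belongs to
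$W^{1,2}_0(\Omega)$, satisfies $Hf=-\Delta f+Vf$ in the sense of
distributions, and has
\begin{equation}\label{form}
(Hf,f)=\int_\Omega\big(|\nabla f|^2+V|f|^2\big)\,dx.
\end{equation}
By a \emph{solution at energy} $E\in\R$ we mean a distributional solution
of $(-\Delta+V-E)u=0$ in $\Omega$ which obeys the Dirichlet condition:
$\eta u\in W^{1,2}_0(\Omega)$ for all $\eta\in C_c^\infty(\R^d)$. The
solutions of \cite{KL}, which are in $W^{2,2}_{\rm loc}$ and vanish on a
piecewise smooth boundary, are of this kind. Finally, $\mu^\phi$ denotes
the spectral measure of a vector $\phi$, and
\[
D^\alpha\mu(E)=\limsup_{\delta\to0}\,\delta^{-\alpha}\mu(E-\delta,E+\delta).
\]

\begin{theorem}[Kiselev--Last]\label{T1}
Let $0\le\alpha\le1$, and let $u$ be a solution at energy $E$ with
\[
L:=\liminf_{R\to\infty}R^{-\alpha}\|u\|_{B_R}^2<\infty.
\]
If $\phi\in L^2(\Omega)$ has bounded support and
$\int_\Omega u\phi\,dx\ne0$, then $D^\alpha\mu^\phi(E)>0$. If moreover
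$L=0$, then $D^\alpha\mu^\phi(E)=\infty$.
\end{theorem}

\noindent\emph{Remarks.} 1. This contains Theorem 1.1 of \cite{KL} and the
third remark following it. The proof gives
$D^\alpha\mu^\phi(E)\ge c\,|\int u\phi\,dx|^2/L$, where $c>0$ depends only
on $d$ and $E-\inf V$.

\smallskip
2. The theorem also holds, with an arbitrary real potential $v$, for the
operator
\[
(hf)(n)=\sum_{n'\in\Omega,\ |n'-n|=1}f(n')+v(n)f(n)
\]
on an infinite connected set $\Omega\subset\Z^d$. See Section 3.

\medskip
In one dimension, Theorem \ref{T1} follows from subordinacy theory
\cite{GP,JL}. The general proof in \cite{KL} compares $u$ with
$\theta=(H-E-i\epsilon)^{-1}\phi$ on a ball of radius $R\sim1/\epsilon$.
It defines a Wronskian of $u$ and $\theta$ on each sphere by means of trace
theorems, integrates it over the radius, and controls the result by a local
gradient estimate of Caccioppoli type, applied to both functions. Christ,
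Kiselev and Last \cite{CKL} then characterized positivity of
$D^\alpha\mu^\phi(E)$ by approximate eigenvectors; see also
\cite[Section 4]{CK}. This is the earlier work closest to ours. It allows
one to replace the spheres by a smooth cutoff $\chi$. However, the error
$(H-E)(\chi u)$ contains $\nabla\chi\cdot\nabla u$, so that bounding it in
$L^2$ again requires the local gradient estimate. The same estimate is a
main step in proofs of Shnol's theorem; see \cite{BLS} and the discussion
in \cite{BP}.

Our proof omits this step. We put the cutoff on $\theta$ and use
$\chi\theta$ as a test function in the equation for $u$. All derivatives
then fall on $\chi$ and $\theta$. Unlike $u$, the function $\theta$ lies in
the domain of $H$, so its gradient is controlled on all of $\Omega$ by the
definition \eqref{form}. The function $\theta$ and the choice of scale are
taken from \cite{KL}, and the smooth cutoff from the method of approximate
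eigenvectors. Measuring a resolvent in the form norm is familiar from the
Weyl criterion for forms (\cite[Lemma 1.4.4]{St}, \cite[Section 2]{BLS}).

The second theorem concerns the evolution $\psi_t=e^{-itH}\psi$ and the
moments
\[
\mom=\frac1T\int_0^T\big\||x|^{m/2}\psi_t\big\|^2\,dt.
\]
Here $H$ may be any self-adjoint Schr\"odinger operator on $L^2(\Omega)$,
with no lower bound on $V$, or the discrete operator $h$, in which case
integrals in $x$ are sums. Let $U$ be the contraction into
$L^2(\R,\mu^\psi)$ which sends $f(H)\psi$ to $f$ and vanishes on the
orthogonal complement of the cyclic subspace of $\psi$. As in \cite{KL}, we
assume that an eigenfunction expansion is given. This means that $U$ has a
measurable kernel $u(x,E)$, with $u(\cdot,E)\in L^2_{\rm loc}$, so that for
every $f\in L^2(\Omega)$ of bounded support
\begin{equation}\label{kernel}
(Uf)(E)=\int_\Omega u(x,E)f(x)\,dx\qquad\text{for $\mu^\psi$-a.e.\ }E.
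\end{equation}
A measure is \emph{$\alpha$-continuous} if it vanishes on all sets of zero
$\alpha$-dimensional Hausdorff measure.

\begin{theorem}[Kiselev--Last]\label{T2}
Let $0\le\alpha\le1$ and $\gamma>0$. Let $S$ be a Borel set with
$\mu^\psi(S)>0$ on which $\mu^\psi$ is $\alpha$-continuous, and suppose
that
\[
G(E):=\limsup_{R\to\infty}R^{-\gamma}\|u(\cdot,E)\|^2_{B_R}<\infty
\qquad\text{for all }E\in S.
\]
Then for each $m>0$ there is $C_m>0$ such that
\begin{equation}\label{transport}
\mom\ge C_mT^{m\alpha/\gamma}
\end{equation}
for all $T>0$. In the discrete case, if $\psi$ is a multiple of $\delta_0$,
the range $T>0$ is to be replaced by $T\ge1$.
\end{theorem}

\noindent\emph{Remark.} The last sentence is absent from
\cite[Theorem 1.2]{KL}, but it is needed. Take
$\Omega=\Z\times\{0\}\subset\Z^2$, $v=0$ and $\psi=\delta_0$. Then
$u(n,2\cos k)=\cos kn_1$ and the hypotheses hold with $\alpha=\gamma=1$.
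The power series of $e^{-ith}$ shows that all moments are $O(T^2)$ as
$T\to0$, so \eqref{transport} with $m=1$ fails for small $T$.

\medskip
Theorem \ref{T2} refines the bound of Guarneri, Combes and Last
\cite{Gu,Co,La}. The proof in \cite{KL} extracts a uniformly H\"older part
of $\mu^\psi$, applies the Fourier estimate of Strichartz \cite{Str} to
that part, and then accounts for the rest of $\psi$. Further bounds which
combine spectral measures and eigenfunctions are due to Killip, Kiselev and
Last \cite[Theorem 1.3]{KKL}, who estimate a double integral in the energy,
and to Tcheremchantsev \cite{Tc}. Lemma \ref{L3} below is a bound of the
same type. Its proof is short because the time average is moved inside the
square, which leaves only the pairing of $u(\cdot,E)$ with one vector.

Section 2 contains the proof of Theorem \ref{T1}, and Section 3 its
discrete version. Theorem \ref{T2} is proved in Section 4. None of the
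results cited above is assumed.

\section{Solutions and spectral measures: Continuous case}

We start with two standard facts. For a finite measure $\mu$ on $\R$, put
\[
K_\mu(E,R)=\int\frac{d\mu(\lambda)}{1+R^2(\lambda-E)^2}.
\]
The first fact is one half of the usual comparison between a measure and
its Borel transform (cf.\ \cite[Section 3]{DJLS}, \cite[Appendix]{JS}).

\begin{lemma}\label{L1}
For $0\le\alpha\le1$ we have
$\limsup_{R\to\infty}R^\alpha K_\mu(E,R)\le3D^\alpha\mu(E)$.
\end{lemma}

\begin{proof}
We may assume $D^\alpha\mu(E)<\infty$, so that
$q(\delta)=\delta^{-\alpha}\mu(E-\delta,E+\delta)$ is bounded on
$(0,\infty)$. Since $(1+y^2)^{-1}=\int_{|y|}^\infty2s(1+s^2)^{-2}\,ds$,
Fubini's theorem gives
\[
R^\alpha K_\mu(E,R)=\int_0^\infty q(s/R)\,\frac{2s^{1+\alpha}}{(1+s^2)^2}\,ds.
\]
As $s^\alpha\le1+s$, the weight has integral at most $1+\pi/2<3$. Now apply
Fatou's lemma for upper limits.
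\end{proof}

The second fact is the weak form of the equation for $u$.

\begin{lemma}\label{L2}
Let $u$ be a solution at energy $E$. If $w\in W^{1,2}_0(\Omega)$ has
bounded support and $\Delta w\in L^2(\Omega)$, then
$\int_\Omega u\,(-\Delta+V-E)w\,dx=0$.
\end{lemma}

\begin{proof}
If $f,g\in W^{1,2}_0(\Omega)$ have Laplacians in $L^2(\Omega)$, then
$\int f\Delta g$ and $\int g\Delta f$ both equal
$-\int\nabla f\cdot\nabla g$, by density of $C_c^\infty(\Omega)$. Take
$f=\eta u$ and $g=w$, where $\eta\in C_c^\infty(\R^d)$ equals $1$ near the
support of $w$. We get $\int u\Delta w=\int w\Delta u=\int(V-E)uw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\chi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set
\[
\chi(x)=\chi_0(x/R),\qquad\theta=(H-E-i/R)^{-1}\phi,
\]
with $R\ge1$ so large that $\chi\phi=\phi$. By the product rule,
\[
(-\Delta+V-E)(\chi\theta)
=\phi+\tfrac iR\chi\theta-2\nabla\chi\cdot\nabla\theta-\theta\Delta\chi.
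\]
Hence Lemma \ref{L2}, with $w=\chi\theta$, gives
\begin{equation}\label{identity}
\int_\Omega u\phi\,dx=\int_{\Omega\cap B_R}u\,
\Big(2\nabla\chi\cdot\nabla\theta+\theta\Delta\chi-\tfrac iR\chi\theta\Big)\,dx.
\end{equation}
The coefficients of $\theta$ and $\nabla\theta$ in the bracket are
$O(1/R)$, and by \eqref{form}
\begin{equation}\label{energy}
\|\nabla\theta\|^2=\int_\Omega(E-V)|\theta|^2\,dx+{\rm Re}\,(\phi,\theta)
\le C\big(\|\theta\|^2+\|\phi\|^2\big).
\end{equation}
Also $\|\theta\|^2=R^2K_{\mu^\phi}(E,R)$ by the spectral theorem. The
Cauchy--Schwarz inequality in \eqref{identity} therefore yields
\begin{equation}\label{main}
\Big|\int_\Omega u\phi\,dx\Big|^2\le C\,R^{-\alpha}\|u\|_{B_R}^2\,
\Big(R^\alpha K_{\mu^\phi}(E,R)+R^{\alpha-2}\|\phi\|^2\Big),
\end{equation}
where $C$ depends only on $d$ and $E-\inf V$. Let $R\to\infty$ along a
sequence on which $R^{-\alpha}\|u\|^2_{B_R}\to L$. By Lemma \ref{L1}, either
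$D^\alpha\mu^\phi(E)=\infty$ or
\[
0<\Big|\int_\Omega u\phi\,dx\Big|^2\le3CL\,D^\alpha\mu^\phi(E).
\]
Both assertions follow.
\end{proof}

\noindent\emph{Remark.} The proof also covers $V\in L^1_{\rm loc}$ whose
negative part satisfies $\int V_-|f|^2\le a\|\nabla f\|^2+b\|f\|^2$ on
$C_c^\infty(\Omega)$ with $a<1$. This includes the Kato class mentioned in
\cite{KL}. One then requires each $\eta u$ to lie in the form domain.
Identity \eqref{identity} follows as before, from the symmetry of
$\int(\nabla f\cdot\nabla g+Vfg)$ with $f=\eta u$ and $g=\chi\theta$. In
place of \eqref{energy} one has
$(1-a)\|\nabla\theta\|^2\le(E+b)\|\theta\|^2+{\rm Re}\,(\phi,\theta)$.

\section{Solutions and spectral measures: Discrete case}

On the lattice there is no gradient to estimate, and the argument is
equivalent to the one by approximate eigenvectors. We include it to cover
\cite[Theorem 3.1]{KL}. That theorem is stated with cubes instead of balls,
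which does not affect the hypothesis.

\begin{theorem}
Theorem \ref{T1} holds for the operator $h$, any pointwise solution of
$hu=Eu$ on $\Omega$, and finitely supported $\phi$.
\end{theorem}

\begin{proof}
Take $\chi$ as above and $\theta=(h-E-i/R)^{-1}\phi$. The matrix of $h$ is
symmetric and $\chi\theta$ has finite support, so
\[
0=\sum_\Omega u\,(h-E)(\chi\theta)
=\sum_\Omega u\,\big(\phi+\tfrac iR\chi\theta+[h,\chi]\theta\big).
\]
The commutator $[h,\chi]$ has entries $\chi(n')-\chi(n)=O(1/R)$ for
neighboring sites, and its other entries vanish. Its norm is thus $O(1/R)$,
and $[h,\chi]\theta$ is supported in $B_R$ for large $R$. The
Cauchy--Schwarz inequality gives \eqref{main}, and we conclude as before.
\end{proof}

\section{Solutions and transport}

Write $\mu=\mu^\psi$, and let $P_R$ be multiplication by the indicator of
$B_R$. The average mass outside the ball is
\[
p(R,T)=\frac1T\int_0^T\|(1-P_R)\psi_t\|^2\,dt,
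\]
and clearly $\mom\ge R^mp(R,T)$. We use the notation $y_+=\max(y,0)$.

\begin{lemma}\label{L3}
For all $R,T>0$,
\[
p(R,T)\ge\int\Big(1-\|u(\cdot,E)\|_{B_R}\sqrt{5K_\mu(E,T)}\Big)_+^2\,d\mu(E).
\]
\end{lemma}

\begin{proof}
Since $U$ is a contraction and $(U\psi_t)(E)=e^{-itE}$, formula
\eqref{kernel} with $f=P_R\psi_t$ gives
\[
\|(1-P_R)\psi_t\|^2\ge
\int\Big|1-\int_{\Omega\cap B_R}u(x,E)\,e^{itE}\psi_t(x)\,dx\Big|^2d\mu(E).
\]
Average over $t\in[0,T]$. By convexity of $|\cdot|^2$,
\[
p(R,T)\ge\int\Big|1-\int_{\Omega\cap B_R}u(x,E)\,g_E(x)\,dx\Big|^2d\mu(E),
\]
where $g_E=\frac1T\int_0^Te^{-it(H-E)}\psi\,dt$. The inner integral has
modulus at most $\|u(\cdot,E)\|_{B_R}\|g_E\|$. Finally,
$\|g_E\|^2\le5K_\mu(E,T)$ by the spectral theorem, because
\[
\Big|\frac1T\int_0^Te^{-its}\,dt\Big|^2
\le\min\Big(1,\frac4{T^2s^2}\Big)\le\frac5{1+T^2s^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
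Suppose first that $\alpha>0$. We recall the classical reason why
$D^\alpha\mu<\infty$ at $\mu$-a.e.\ point of $S$ (cf.\ \cite{Ro}). For any
$k$, the set $N=\{D^\alpha\mu=\infty\}$ is covered by intervals $I$ with
$|I|<1/k$ and $\mu(I)>k|I|^\alpha$. By Vitali's covering lemma, there are
disjoint intervals $I_j$ among them whose fivefold dilates cover $N$. Since
$\sum_j(5|I_j|)^\alpha\le5\mu(\R)/k$, the set $N$ has zero
$\alpha$-dimensional Hausdorff measure, and so $\mu(S\cap N)=0$.

Now take $R=\delta T^{\alpha/\gamma}$ in Lemma \ref{L3}. As
$R^\gamma=\delta^\gamma T^\alpha$, Lemma \ref{L1} and Fatou's lemma give
\[
\liminf_{T\to\infty}p(\delta T^{\alpha/\gamma},T)\ge
\int_{S\setminus N}\Big(1-\sqrt{15\,\delta^\gamma G(E)D^\alpha\mu(E)}\Big)_+^2
\,d\mu(E).
\]
The right side tends to $\mu(S)>0$ as $\delta\to0$. Fixing a small
$\delta$, we obtain \eqref{transport} for all large $T$.

Only bounded times and the case $\alpha=0$ remain. For both it suffices to
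find one $R>0$ such that $p(R,T)$ is bounded away from zero on the stated
range of $T$. In the continuous case Lemma \ref{L3} provides it, since
$K_\mu\le\|\psi\|^2$ and $\|u(\cdot,E)\|_{B_R}\to0$ as $R\to0$.

In the discrete case take $R=1$. We may assume $0\in\Omega$, since
otherwise $P_1=0$. The operator $A=\int_0^1e^{ith}P_1e^{-ith}\,dt$ is
positive and has trace one. Its rank exceeds one, because $\delta_0$ is not
an eigenvector of $h$. Hence $\|A\|<1$. The integral of
$\|(1-P_1)\psi_t\|^2$ over any unit time interval is at least
$(1-\|A\|)\|\psi\|^2$, so $p(1,T)\ge\frac12(1-\|A\|)\|\psi\|^2$ for
$T\ge1$. If $\psi$ is not a multiple of $\delta_0$, the continuous function
$\|(1-P_1)\psi_t\|^2$ is positive at $t=0$, and $p(1,T)$ is bounded away
from zero for $0<T\le1$ as well.
\end{proof}

\end{document}
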